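\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,hyperref}

\def\dd{{\rm d}}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\de{\partial}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\jap}[1]{\left\langle #1\right\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Couette flow in 2D MHD by contraction]{Stability of the 2D Couette flow in a homogeneous magnetic field by a contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

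\begin{document}

\begin{abstract}
We give a short proof of Dolce's stability theorem for the Couette flow $(y,0)$ in a constant magnetic field $(\beta,0)$ on $\TT\times\RR$, with viscosity $\nu$ and resistivity $\mu$ in the range $\mu^3\lesssim\nu\leq\mu$. The solution is obtained from Banach's fixed point theorem, in a norm where the supremum in time is taken separately at each frequency. The proof consists of one Gr\"onwall estimate for a $2\times2$ system of ODEs and one convolution inequality. It uses no paraproducts, resonant intervals or commutators, and no separate nonlinear estimate for the vorticity or the $x$-averages. The same argument covers perturbations of size $\nu^{1/2}$, every $\beta\neq0$, and vorticity and current density in $H^N$ for every $N>0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
An incompressible conducting fluid in $\TT\times\RR$, with $\TT=\RR/2\pi\ZZ$, is described by the Navier--Stokes magnetohydrodynamics (NS--MHD) system
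\begin{equation*}
\begin{cases}
\de_t\tilde u+\tilde u\cdot\nabla\tilde u-\tilde b\cdot\nabla\tilde b+\nabla\tilde p=\nu\Delta\tilde u,\\
\de_t\tilde b+\tilde u\cdot\nabla\tilde b-\tilde b\cdot\nabla\tilde u=\mu\Delta\tilde b,\\
\nabla\cdot\tilde u=\nabla\cdot\tilde b=0.
\end{cases}
\end{equation*}
We take $0<\nu\leq\mu\leq1$ and study solutions near the equilibrium $u_E=(y,0)$, $b_E=(\beta,0)$. With $e_1=(1,0)$, the perturbation $(u,b)=(\tilde u-u_E,\tilde b-b_E)$ solves
\begin{equation}\label{eq:ub}
\begin{cases}
(\de_t+y\de_x)u+u^2e_1-\beta\de_xb-\nu\Delta u+\nabla p=b\cdot\nabla b-u\cdot\nabla u,\\
(\de_t+y\de_x)b-b^2e_1-\beta\de_xu-\mu\Delta b=b\cdot\nabla u-u\cdot\nabla b,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u^{in},b^{in}).
\end{cases}
\end{equation}
The question, in the form given to it in \cite{BGM}, is the following.

\medskip
\begin{quote}
\textbf{Stability threshold}: for which $\gamma$ do all perturbations of Sobolev size $\eps\ll\nu^\gamma$ stay small and relax to a shear flow?
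\end{quote}
\medskip

For the 2D Navier--Stokes equations, $\gamma=1/2$ was obtained in \cite{BVW} and $\gamma=1/3$ in \cite{MZ}. The study of NS--MHD began with the 3D result of Liss \cite{Liss}. In 2D, Chen and Zi \cite{CZ} obtained $\gamma=5/6^+$ for $\nu=\mu$. Dolce \cite{D} proved that $\gamma=2/3$ is admissible when $|\beta|>1/2$ and $\mu^3\lesssim\nu\leq\mu$, and this is the theorem we reprove.

The exponent has since been lowered. Wang and Zhang \cite{WZ} reached $\gamma=1/2$ for $\mu^3\leq\nu\leq\mu$, among other regimes, with $|\beta|>1/2$ and vorticity and current density in $H^4$. Jin, Ren and Wei \cite{JRW} proved linear estimates for all nonzero field strengths and, under conditions on the parameters, stability at size $\min\{\nu,\mu\}^{1/2}$ (we rely on the account of their work in \cite{QWW}). Knobel \cite{K2} obtained the exponent $1/3^+$. Wu, Yu and Zhu \cite{WYZ} obtained $1/3$ when $|\beta|\geq(\nu+\mu)/(3\sqrt{\nu\mu})$, a condition that covers part of the range of \cite{D}. Other dissipation regimes are treated in \cite{KZ,K1}, and the whole plane in \cite{QWW}.

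Our purpose is to show that the theorem of \cite{D}, even with $\gamma=1/2$, has an elementary proof. Let $\omega=\nabla^\perp\cdot u$ and $j=\nabla^\perp\cdot b$ be the vorticity and the current density. Their profiles, as in \cite[Section 2]{D}, are
\[
(\Omega,J)(t,x-yt,y)=(\omega,j)(t,x,y).
\]
We write $f_0$ for the average of $f$ in $x$, $f_{\neq}=f-f_0$, and $\jap{a}=\sqrt{1+|a|^2}$.

\begin{theorem}\label{th:main}
Let $\beta\neq0$ and $N>0$. There is $c_0=c_0(N,\beta)\in(0,1)$ with the following property. Suppose that $0<\nu\leq\mu\leq1$ and $\nu\geq(16\mu/\beta^2)^3$, and let $u^{in},b^{in}\in L^2$ be divergence free with
\begin{equation}\label{hyp:data}
\norm{(\omega^{in},j^{in})}_{H^N}\leq\eps,\qquad \norm{(u_0^{in},b_0^{in})}_{L^2}\leq\eps,\qquad \eps\leq c_0\nu^{\frac12}.
\end{equation}
Then \eqref{eq:ub} has a unique solution in $C([0,\infty);H^{N+1})$, and for all $t\geq0$
\begin{align}
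\label{bd:omj}&\norm{(\Omega_{\neq},J_{\neq})(t)}_{H^N}\lesssim\eps\jap{t}\e^{-\nu^{1/3}t},\\
\label{bd:damp}&\norm{(u^1_{\neq},b^1_{\neq})(t)}_{L^2}+\jap{t}\norm{(u^2_{\neq},b^2_{\neq})(t)}_{L^2}\lesssim\eps\,\e^{-\nu^{1/3}t},\\
\label{bd:zero}&\norm{(u_0,b_0)(t)}_{H^{N+1}}+\nu^{\frac12}\norm{\de_y(u_0,b_0)}_{L^2([0,t];H^{N+1})}\lesssim\eps.
\end{align}
The implicit constants depend only on $N$ and $\beta$.
\end{theorem}

Since $\nu^{2/3}\leq\nu^{1/2}$, the case $N>10$, $|\beta|>1/2$ gives \cite[Theorem 1.1]{D}, with $\eps_0=c_0\nu^{2/3}$ and with any $\delta_0\in(0,1)$ in the decay factor $\e^{-\delta_0\nu^{1/3}t}$ used there. The bound \eqref{bd:zero} has one more derivative than its counterpart in \cite{D}. In particular $(\omega_0,j_0)$ stays of size $\eps$ in $H^N$, where the energies of \cite{D,WZ} allow the size $\eps\jap t$.

\subsection*{Proof strategy}
In the frame moving with the Couette flow, each Fourier coefficient of a divergence free field is a multiple of an explicit unit vector $n=(n_1,n_2)$. Let $w=(z,q)$ be the two amplitudes of $(u,b)$. We use two facts.
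\begin{enumerate}
\item At each frequency, the linearized system maps a force in divergence form that is $L^2$ in time to a solution that is $L^\infty$ in time, at the cost $\nu^{-1/2}$.
\item Once the derivative is factored out, the nonlinearity is a convolution whose kernel is at most $|n_2|+|n_2'|$, where $n$ and $n'$ belong to the output frequency and to the advecting frequency. At every frequency, $\int_0^\infty|n_2|^2\dd t\leq\pi$.
\end{enumerate}
We take the supremum in time \emph{before} integrating in frequency. Then (2) says that the nonlinearity maps $L^\infty$ in time back to $L^2$ in time at no cost, and with (1) we get a contraction for $\eps\ll\nu^{1/2}$. The vorticity and the current density need no estimate of their own: the factor $\jap t$ in \eqref{bd:omj} comes from the symbol of the curl in the moving frame.

\begin{remark}
The second condition in \eqref{hyp:data} is not displayed in \cite[Theorem 1.1]{D}, but it is implicit there. Up to a constant, it is contained in the last conclusion of that theorem at $t=0$, and it is used to start the bootstrap for the energy $\mathsf E_0$ in \cite[Section 3.1]{D}. It cannot be omitted. Indeed, for $b^{in}=(\chi(y/L),0)$ with $0\neq\chi\in C_c^\infty(\RR)$ and $L\gg1$, one has $\norm{j^{in}}_{H^N}\approx L^{-1/2}$ and $\norm{b^{in}_0}_{L^2}\approx L^{1/2}$.
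\end{remark}

\begin{remark}
Several ingredients come from earlier work. At horizontal frequency $k\neq0$, our unknowns are the symmetric variables of \cite{D}, which go back to \cite{ADM}, divided by $i|k|$. This normalization is used in \cite{KZ,K1}, and the amplitudes along $n$ and their interaction kernel appear in \cite{WYZ}. The energy in Section \ref{sec:lin} is that of \cite{D}, with the coefficient of the mixed term modified so that it is coercive for all $\beta\neq0$. Enhanced dissipation comes from the same dichotomy as the multiplier of \cite{BGM}. The pairing of dissipation with inviscid damping in $L^2_t$ is behind the exponent $1/2$ in \cite{BVW,WZ}. Taking the time norm first is an idea of Chemin and Lerner \cite{CL}, and Bae \cite{Bae} used it frequency by frequency in a fixed point argument for Navier--Stokes. Frequency-wise estimates of the Duhamel integral are used for NS--MHD on $\RR^2$ in \cite{QWW}.

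What we add is the observation that, in such a norm and for these unknowns, the whole nonlinear analysis reduces to the pointwise bound \eqref{bd:pointwise}. It replaces the three coupled energies, the paraproducts and the resonant intervals of \cite{D}, the commutator estimates of \cite{WZ}, and the appeal to a local existence theory. None of the results quoted above is used in the proof.
\end{remark}

\begin{remark}
The condition $\nu\geq(16\mu/\beta^2)^3$ is used only in \eqref{bd:cross}. The constants depend on $\beta$ only through $\e^{4\pi/|\beta|}$, so they are uniform for $|\beta|\geq1/2$. We do not recover the exponents $1/3^+$ and $1/3$ of \cite{K2,WYZ}.
\end{remark}

\subsection{Notation}
Frequencies are $\kappa=(k,\eta)\in\ZZ\times\RR$, and $\int\dd\kappa$ stands for $\sum_k\int\dd\eta$. The null set $\{\kappa=0\}$ is ignored. We use the unitary Fourier transform
\[
\hat f(\kappa)=\frac1{2\pi}\iint_{\TT\times\RR}\e^{-i(kx+\eta y)}f\,\dd x\,\dd y,\qquad\text{so that}\qquad \widehat{fg}=\frac1{2\pi}\hat f*\hat g.
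\]
We fix $\sigma=N+1>1$ and set $\norm{g}_{L^2_\sigma}=\norm{\jap\kappa^\sigma g}_{L^2(\dd\kappa)}$, so that $\norm f_{H^\sigma}=\|\hat f\|_{L^2_\sigma}$. The Euclidean norm is $|\cdot|$. Time norms are over $(0,\infty)$ unless stated otherwise.

\section{Linearized problem}\label{sec:lin}
Let $X=x-yt$, $Y=y$, and let $U,B,P$ denote $u,b,p$ in these coordinates. With $\nabla_L=(\de_X,\de_Y-t\de_X)$ and $\Delta_L=\nabla_L\cdot\nabla_L$, the system \eqref{eq:ub} becomes
\begin{equation}\label{eq:UB}
\begin{cases}
\de_tU+U^2e_1-\beta\de_XB-\nu\Delta_LU+\nabla_LP=B\cdot\nabla_LB-U\cdot\nabla_LU,\\
\de_tB-B^2e_1-\beta\de_XU-\mu\Delta_LB=B\cdot\nabla_LU-U\cdot\nabla_LB,\\
\nabla_L\cdot U=\nabla_L\cdot B=0.
\end{cases}
\end{equation}
This change of coordinates preserves $L^2$ norms, $x$-averages and the class $C([0,T];H^\sigma)$. Define
\[
\xi(t,\kappa)=(k,\eta-kt),\qquad n(t,\kappa)=(n_1,n_2)=\frac{(kt-\eta,k)}{|\xi|}.
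\]
The symbol of $\nabla_L$ is $i\xi$, and $n$ is a unit vector orthogonal to $\xi$. Hence the last line of \eqref{eq:UB} means that
\begin{equation}\label{def:zq}
\hat U=zn,\qquad \hat B=qn
\end{equation}
for some $w(t,\kappa)=(z,q)\in\CC^2$. Then $(\hat\Omega,\hat J)=i|\xi|w$. For $k=0$ we have $n_2=0$. For $k\neq0$ we put $s=t-\eta/k$ and find
\begin{equation}\label{eq:s}
|\xi|=|k|\jap s,\qquad |n_2|=\frac1{\jap s},\qquad n_1n_2=\frac{s}{\jap s^2}.
\end{equation}

Take the Fourier transform of \eqref{eq:UB} and then the scalar product with $n$. Since $n\cdot\xi=0$ and $n\cdot\de_tn=0$, the pressure drops out and
\begin{equation}\label{eq:ode}
\begin{cases}
\de_tz=-n_1n_2\,z+i\beta kq-\nu|\xi|^2z+|\xi|f_1,\\
\de_tq=\phantom{-}n_1n_2\,q+i\beta kz-\mu|\xi|^2q+|\xi|f_2,
\end{cases}
\end{equation}
where $|\xi|f_1$ and $|\xi|f_2$ come from the quadratic terms. In this section $f=(f_1,f_2)$ is a given force. Decay is measured by the weight
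\[
\rho(t,\kappa)=\begin{cases}\e^{\nu^{1/3}t}&\text{if }k\neq0,\\ 1&\text{if }k=0.\end{cases}
\]

\begin{proposition}\label{prop:lin}
Let $\beta,\nu,\mu$ be as in Theorem \ref{th:main}. Fix $\kappa\neq0$ and $0<T\leq\infty$. If $\rho f\in L^2(0,T)$, every solution of \eqref{eq:ode} satisfies
\begin{equation}\label{bd:lin}
\norm{\rho w}_{L^\infty(0,T)}+\nu^{\frac12}\norm{\rho|\xi|w}_{L^2(0,T)}\leq C_\beta\Big(|w(0)|+\nu^{-\frac12}\norm{\rho f}_{L^2(0,T)}\Big),
\end{equation}
where $C_\beta$ depends only on $\beta$.
\end{proposition}

\begin{proof}
Let $D=|\xi|^2(\nu|z|^2+\mu|q|^2)$, so that $D\geq\nu|\xi|^2|w|^2$. From \eqref{eq:ode},
\begin{align}
\label{eq:id1}\frac{\dd}{\dd t}|w|^2+2D&=2n_1n_2(|q|^2-|z|^2)+2|\xi|\Re(f_1\bar z+f_2\bar q),\\
\label{eq:id2}\frac{\dd}{\dd t}\Im(z\bar q)&=\beta k(|q|^2-|z|^2)-(\nu+\mu)|\xi|^2\Im(z\bar q)+|\xi|\Im(f_1\bar q+z\bar f_2).
\end{align}
If $k=0$, the right-hand side of \eqref{eq:id1} is at most $D+\nu^{-1}|f|^2$, and \eqref{bd:lin} follows by integration.

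Let $k\neq0$. We use \eqref{eq:id2} to cancel the first term on the right of \eqref{eq:id1}, up to an error that is integrable in time. Set
\[
E=|w|^2-2\theta\Im(z\bar q),\qquad \theta=\frac{\beta s}{k(1+\beta^2\jap s^2)}.
\]
By \eqref{eq:s} and direct computation,
\begin{equation}\label{bd:theta}
|\theta|\leq|k\theta|\leq\frac12,\qquad |\xi||\theta|\leq\frac1{|\beta|},\qquad |\de_t\theta|\leq\frac1{|\beta|\jap s^2},\qquad n_1n_2-\beta k\theta=\frac{k\theta}{\beta\jap s^2}.
\end{equation}
In particular $\frac12|w|^2\leq E\leq\frac32|w|^2$. Combining \eqref{eq:id1} and \eqref{eq:id2} gives
\[
\frac{\dd E}{\dd t}+2D\leq\big(2|n_1n_2-\beta k\theta|+|\de_t\theta|\big)|w|^2+4\mu|\theta||\xi|^2|z||q|+3|\xi||f||w|.
\]
By \eqref{bd:theta}, the first term on the right is at most $2|\beta|^{-1}\jap s^{-2}|w|^2$. The second is at most
\begin{equation}\label{bd:cross}
\frac{4\mu}{|\beta|}|\xi||z||q|\leq\mu|\xi|^2|q|^2+\frac{4\mu}{\beta^2}|z|^2\leq D+\frac14\nu^{\frac13}|w|^2.
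\end{equation}
The third is at most $\frac12D+5\nu^{-1}|f|^2$. Since also $E\,\de_t(\rho^2)\leq3\nu^{1/3}|\rho w|^2$, we obtain
\[
\frac{\dd}{\dd t}(\rho^2E)+\frac\nu2|\xi|^2|\rho w|^2\leq\Big(\frac2{|\beta|\jap s^2}+4\nu^{\frac13}\Big)|\rho w|^2+\frac5\nu|\rho f|^2.
\]
When $|s|\geq4\nu^{-1/3}$ we have $4\nu^{1/3}\leq\frac\nu4s^2\leq\frac\nu4|\xi|^2$. Therefore
\[
\frac{\dd}{\dd t}(\rho^2E)+\frac\nu4|\xi|^2|\rho w|^2\leq\lambda\,\rho^2E+\frac5\nu|\rho f|^2,\qquad \lambda=\frac4{|\beta|\jap s^2}+8\nu^{\frac13}\mathbf 1_{\{|s|\leq4\nu^{-1/3}\}}.
\]
As $\int_\RR\lambda\,\dd s=4\pi/|\beta|+64$, Gr\"onwall's lemma gives \eqref{bd:lin}.
\end{proof}

\section{Nonlinear problem}\label{sec:NL}
We first compute the force in \eqref{eq:ode}. Given frequencies $\kappa$ and $\kappa'$, let $n,n',n''$ be the values of $n(t,\cdot)$ at $\kappa$, $\kappa'$ and $\kappa-\kappa'$. The vector $\xi$ is linear in $\kappa$, and $\xi(t,\kappa')\cdot n'=0$. Hence
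\[
\xi(t,\kappa-\kappa')\cdot n'=\xi(t,\kappa)\cdot n'=|\xi(t,\kappa)|\,(n_2n_1'-n_1n_2').
\]
For vector fields with $\hat G=gn$ and $\hat H=hn$, it follows that $n\cdot\widehat{G\cdot\nabla_LH}=|\xi|\,\cT(g,h)$, where
\begin{equation}\label{def:T}
\cT(g,h)(t,\kappa)=\frac i{2\pi}\int(n_2n_1'-n_1n_2')\,(n\cdot n'')\,g(t,\kappa')\,h(t,\kappa-\kappa')\,\dd\kappa'.
\end{equation}
Thus the force is $f=F(w,w)$, where for $w=(z,q)$ and $\tilde w=(\tilde z,\tilde q)$ we set
\begin{equation}\label{def:F}
F(w,\tilde w)=\big(\cT(q,\tilde q)-\cT(z,\tilde z),\ \cT(q,\tilde z)-\cT(z,\tilde q)\big).
\end{equation}

Nothing was lost in projecting on $n$. The component along $\xi$ of the first equation in \eqref{eq:UB} only determines the pressure. That of the second equation holds for all fields of the form \eqref{def:zq}, because
\[
\xi\cdot(\de_t\hat B-\hat B^2e_1)=\de_t(\xi\cdot\hat B)=0,\qquad \nabla_L\cdot(B\cdot\nabla_LU-U\cdot\nabla_LB)=0.
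\]
So solving \eqref{eq:ub} in $C([0,T];H^\sigma)$, in the sense of distributions, is equivalent to finding $w\in C([0,T];L^2_\sigma)$ that solves \eqref{eq:ode} for almost every $\kappa$, with $f=F(w,w)$ and
\[
w(0)=w^{in}:=\big(n(0,\cdot)\cdot\hat u^{in},\ n(0,\cdot)\cdot\hat b^{in}\big).
\]
We have $|\kappa||w^{in}|=|(\hat\omega^{in},\hat j^{in})|$, and $|\kappa|<1$ forces $k=0$. Using the first condition in \eqref{hyp:data} for $|\kappa|\geq1$ and the second for $|\kappa|<1$, we get
\begin{equation}\label{bd:data}
\norm{w^{in}}_{L^2_\sigma}\lesssim\eps.
\end{equation}

\subsection{The norm and the contraction scheme}
Let $\cW$ be the space of measurable functions $w:[0,\infty)\times(\ZZ\times\RR)\to\CC^2$ that are continuous in $t$ for almost every $\kappa$ and satisfy
\[
\norm w_{\cW}:=\norm{w^\star}_{L^2_\sigma}<\infty,\qquad\text{where}\quad w^\star(\kappa):=\sup_{t\geq0}\rho(t,\kappa)|w(t,\kappa)|.
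\]
This is a Banach space, and $\cW\subset C([0,\infty);L^2_\sigma)$ by dominated convergence. The nonlinear estimate we need is the following. It is proved in Section \ref{sec:proof}.

\begin{proposition}[Bilinear bound]\label{prop:bil}
There is $C_N$, depending only on $N$, such that for all $w,\tilde w\in\cW$
\[
\norm{\rho F(w,\tilde w)}_{L^2_tL^2_\sigma}\leq C_N\norm w_{\cW}\norm{\tilde w}_{\cW}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
$\bullet$ \textit{Existence.} For $w\in\cW$, let $\Gamma w$ be the solution of the linear system \eqref{eq:ode} with datum $w^{in}$ and force $F(w,w)$. The difference $\Gamma w-\Gamma\tilde w$ has zero datum and force $F(w-\tilde w,w)+F(\tilde w,w-\tilde w)$. Take the $L^2_\sigma$ norm of \eqref{bd:lin} with $T=\infty$, and use \eqref{bd:data} and Proposition \ref{prop:bil}. For some $K=K(N,\beta)\geq1$ this gives
\begin{align*}
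\norm{\Gamma w}_{\cW}+\nu^{\frac12}\norm{\rho|\xi|\Gamma w}_{L^2_tL^2_\sigma}&\leq K\big(\eps+\nu^{-\frac12}\norm w_{\cW}^2\big),\\
\norm{\Gamma w-\Gamma\tilde w}_{\cW}&\leq K\nu^{-\frac12}\big(\norm w_{\cW}+\norm{\tilde w}_{\cW}\big)\norm{w-\tilde w}_{\cW}.
\end{align*}
Choose $c_0=1/(8K^2)$. Then $\Gamma$ maps the ball $\{\norm w_{\cW}\leq2K\eps\}$ to itself, with Lipschitz constant at most $1/2$. Its fixed point $w$ defines a global solution of \eqref{eq:ub}, and
\begin{equation}\label{bd:master}
\norm{w^\star}_{L^2_\sigma}+\nu^{\frac12}\norm{\rho|\xi|w}_{L^2_tL^2_\sigma}\leq2K\eps.
\end{equation}

\smallskip
$\bullet$ \textit{The estimates.} The part $k=0$ of \eqref{bd:master} gives \eqref{bd:zero}. For $k\neq0$ we have $|w|\leq\e^{-\nu^{1/3}t}w^\star$. Since
\[
|(\hat\Omega,\hat J)|=|\xi||w|\leq(1+t)|\kappa||w|
\]
and $\sigma=N+1$, we obtain \eqref{bd:omj}. Next, $\jap t\leq\sqrt2\jap s\jap{\eta/k}\leq\sqrt2\jap s\jap\kappa$. By \eqref{def:zq} and \eqref{eq:s},
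\[
|(\hat U^1,\hat B^1)|\leq|w|,\qquad \jap t|(\hat U^2,\hat B^2)|=\frac{\jap t}{\jap s}|w|\leq\sqrt2\jap\kappa|w|,
\]
and \eqref{bd:damp} follows.

\smallskip
$\bullet$ \textit{Uniqueness.} Let $w,\tilde w\in C([0,T];L^2_\sigma)$, with $T<\infty$, correspond to two possibly complex valued solutions with the same datum. Then $d=w-\tilde w$ solves \eqref{eq:ode} with zero datum and $f=F(d,w)+F(\tilde w,d)$. The kernel in \eqref{def:T} is bounded, and $L^2_\sigma\subset L^1$ because $\sigma>1$. By Young's inequality, $\norm{f(t)}_{L^2}\leq C\norm{d(t)}_{L^2}$ on $[0,T]$. Squaring \eqref{bd:lin} on $(0,t)$ and integrating in $\kappa$ gives
\[
\norm{d(t)}_{L^2}^2\leq C'\int_0^t\norm{d(\tau)}_{L^2}^2\,\dd\tau,
\]
where $C,C'$ may depend on $\nu,\beta,T$ and the two solutions. Hence $d=0$. Finally, the complex conjugate of $(u,b)$ solves \eqref{eq:ub} with the same datum, so the solution constructed above is real.
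\end{proof}

\section{Proof of the bilinear proposition}\label{sec:proof}

\subsection{Toolbox}
We need three elementary inequalities. If $k\neq0$, at least one of $\kappa'$ and $\kappa-\kappa'$ has a nonzero first component. Since $\rho\geq1$, it follows that for all $t,\kappa,\kappa'$
\begin{equation}\label{bd:rho}
\rho(t,\kappa)\leq\rho(t,\kappa')\,\rho(t,\kappa-\kappa').
\end{equation}
Next, $n_2=0$ for $k=0$ and $|n_2|=\jap{t-\eta/k}^{-1}$ otherwise. Hence, at every frequency,
\begin{equation}\label{bd:n2}
\norm{n_2(\cdot,\kappa)}_{L^2_t}\leq\sqrt\pi.
\end{equation}
Finally, $\jap\kappa^\sigma\lesssim\jap{\kappa'}^\sigma+\jap{\kappa-\kappa'}^\sigma$, and $\jap\kappa^{-\sigma}\in L^2(\ZZ\times\RR)$ because $\sigma>1$. The inequalities of Young and Cauchy--Schwarz give, with constants depending only on $\sigma$,
\begin{equation}\label{bd:alg}
\norm{g*h}_{L^2_\sigma}\lesssim\norm g_{L^2_\sigma}\norm h_{L^1}+\norm g_{L^1}\norm h_{L^2_\sigma}\lesssim\norm g_{L^2_\sigma}\norm h_{L^2_\sigma}.
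\end{equation}

\subsection{Bound on the nonlinearity}
\begin{proof}[Proof of Proposition \ref{prop:bil}]
Since $n,n',n''$ are unit vectors,
\[
|(n_2n_1'-n_1n_2')(n\cdot n'')|\leq|n_2|+|n_2'|.
\]
Applying this and \eqref{bd:rho} to each of the four terms in \eqref{def:F}, we get
\[
\rho|F(w,\tilde w)|(t,\kappa)\leq\frac2\pi\int\big(|n_2(t,\kappa)|+|n_2(t,\kappa')|\big)\,w^\star(\kappa')\,\tilde w^\star(\kappa-\kappa')\,\dd\kappa'.
\]
On the right-hand side only $n_2$ depends on time. Minkowski's inequality and \eqref{bd:n2} therefore give, at every frequency,
\begin{equation}\label{bd:pointwise}
\norm{\rho F(w,\tilde w)(\cdot,\kappa)}_{L^2_t}\leq\frac4{\sqrt\pi}\,(w^\star*\tilde w^\star)(\kappa).
\end{equation}
Take the $L^2_\sigma$ norm, and use Fubini's theorem on the left and \eqref{bd:alg} on the right. This proves the proposition and completes the proof of Theorem \ref{th:main}.
\end{proof}

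\end{document}
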